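\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\XX{\mathcal X}\def\YY{\mathcal Y}\def\PP{\mathcal P}
\def\KK{\mathcal K}\def\GG{\mathcal G}\def\Sp{\mathcal S}
\def\WW{\mathfrak W}\def\VV{\mathfrak V}
\def\ii{\mathrm i}\def\db{\bar\partial}
\def\supp{\operatorname{supp}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ed#1#2{\langle\!\langle#1,#2\rangle\!\rangle}
\def\step#1{\par\smallskip\noindent{\bf Step #1:}}

\begin{document}

\title{Degree-robust additive Schwarz preconditioning\\
for adaptive 2D IGA boundary element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

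\begin{abstract}
We construct additive Schwarz preconditioners for hypersingular and
weakly-singular integral equations on closed and open curves, discretized by
splines or NURBS of arbitrary smoothness on locally refined meshes. They combine
a multilevel diagonal scaling with local solves on blocks of $O(p\log p)$
consecutive B-splines, where $p$ is the degree. The condition numbers are bounded
independently of the degree, the knot multiplicities, the mesh-size, and the
number of levels. For $N$ unknowns, one application costs $O(Np\log p)$
operations. The block size is sharp: with blocks of size $c\,p\log p$ and small
$c>0$, the condition number grows faster than every power of $p$.
\end{abstract}
\maketitle

\section{Introduction}

Isogeometric analysis (IGA) \cite{HCB} discretizes a problem with the splines or
NURBS that describe its geometry. In adaptive isogeometric boundary element
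methods (BEM), the meshes are strongly graded and the smoothness varies from knot
to knot. For this setting in 2D, F\"uhrer, Gantner, Praetorius, and Schimanko
\cite[Theorems~4.1 and~5.2]{FGPS} proved that a local multilevel diagonal
preconditioner yields condition numbers that are bounded independently of the
mesh-size and of the level. Their bound depends on the degree $p$. It requires a
hierarchy of dyadic bisections with bounded local mesh-ratio and, for the
weakly-singular equation, non-rational splines.

For \emph{continuous} piecewise polynomials, robustness in $p$ is known. We refer
to \cite{Tran} for the $p$-version of the BEM, to \cite{FMPR} for the
hypersingular operator on locally refined meshes, and to the recent work
\cite{FHMP} for adaptive multigrid for the fractional Laplacian. The last two
works split off the piecewise affine functions and decompose the remainder over
vertex patches. A space of smooth splines contains neither the hat functions nor
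nonzero functions supported in a vertex patch. For smooth splines, BPX
preconditioners with $p$-dependent bounds are analyzed in \cite{BHKS}.
Degree-robust multigrid methods for second-order equations on uniform meshes,
with smoothers built on the global mass matrix, are found in \cite{HTZ,HT}. For
overlapping Schwarz smoothers, the local Fourier analysis in \cite{PRG} shows that
the blocks should grow with $p$. We are not aware of a degree-robust result for
smooth splines on graded meshes, or of a determination of the block size that is
needed.

This work settles both questions for the integral equations of \cite{FGPS}. With
blocks of at least $C\,p\log(p+1)$ B-splines, where $C$ is absolute, the condition
numbers depend only on the geometry, the weight function, and a local mesh-ratio
(Theorems~\ref{thm:W} and~\ref{thm:V}). No mesh hierarchy is needed, the
mesh-ratio condition is weaker than that of \cite{FGPS}, and rational splines are
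allowed for both equations. Conversely, blocks of size $c\,p\log p$ do not
suffice, already on uniform meshes (Theorem~\ref{thm:sharp}). In particular,
multilevel diagonal scaling deteriorates exponentially in $p$. One mesh
hypothesis, namely \eqref{eq:kappa}, remains. We do not know whether it can be
avoided.

The main step is to cut a spline into two splines with a constant that does not
depend on $p$. A Cauchy transform turns splines into rational functions with poles
at the knots, and the $H^{1/2}$-seminorm into a weighted Bergman norm. Cutting
then becomes a $\db$-problem. We solve it with H\"ormander's estimate
\cite{Hoermander}, using weights built from conformal barycenters in the sense of
\cite{DE}, and with the Ahlfors--Teichm\"uller distortion argument \cite{Ahlfors}.
The coarse part of the preconditioner is an auxiliary space correction \cite{Xu}
based on the Schoenberg--Kantorovich operator. The weakly-singular case is reduced
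to the hypersingular one by differentiation, as in \cite{TS,FGPS}.

\smallskip\noindent\textbf{Model problem.}
Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain, and let
$\Gamma$ be either $\partial\Omega$ (closed case) or a proper subarc of it (open
case). We consider $\WW U=f$ and $\VV\Phi=g$ on $\Gamma$, where
\[
\VV\Phi(x)=-\frac1{2\pi}\int_\Gamma\log|x-y|\,\Phi(y)\,dy,\qquad
\WW U(x)=\frac1{2\pi}\partial_{\nu_x}\int_\Gamma\partial_{\nu_y}\log|x-y|\,U(y)\,dy .
\]

\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:aux} treats the
coarse operator and proves the cutting result (Proposition~\ref{prop:cut}).
Sections~\ref{sec:W} and~\ref{sec:V} contain the main theorems for $\WW$ and
$\VV$. Section~\ref{sec:cost} gives the matrix formulation, the cost, and the
lower bound for the block size.

\section{Preliminaries}\label{sec:prelim}

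\subsection{Notation}
The symbols $\lesssim$ and $\simeq$ hide constants that depend only on $\kappa$
from \eqref{eq:kappa} and, for norms on $\Gamma$, on $\gamma$, $w$, and
$\widetilde w$ introduced below. \emph{They never depend on $p$.} The length of an
interval $I$ is $|I|$. We write $z=x+\ii y$ for complex numbers, $dA$ for area
measure, and $\db=(\partial_x+\ii\partial_y)/2$.

\subsection{Sobolev spaces}
Let $\T=\R/\Z$. For $1$-periodic $v$ and compactly supported $g$, put
\begin{gather*}
[v]_\T^2=\int_0^1\!\!\int_\R\frac{|v(x)-v(x')|^2}{|x-x'|^2}\,dx'dx,\qquad
\|v\|_\T^2=\|v\|_{L^2(\T)}^2+[v]_\T^2,\\
[g]^2=\int_\R\!\int_\R\frac{|g(x)-g(x')|^2}{|x-x'|^2}\,dx'dx
=\int_\R|s|\,|\widehat g(s)|^2ds,\qquad \widehat g(s)=\int_\R g(x)e^{-\ii sx}dx .
\end{gather*}
Then $\|\cdot\|_\T$ is a norm on $H^{1/2}(\T)=[L^2(\T),H^1(\T)]_{1/2}$. If $g$ is
supported in an interval of length at most one, its periodization $v$ satisfies
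$\|v\|_\T\lesssim[g]$. If at most $M$ of the functions $v_k$ are nonzero at any
point, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:overlap}
\Big[\sum_kv_k\Big]_\T^2\le2M\sum_k[v_k]_\T^2,\qquad
\Big\|\sum_kv_k\Big\|_\T^2\le2M\sum_k\|v_k\|_\T^2 .
\end{equation}
For $\lambda=(\ell,k)$ with $\ell\ge0$ and $0\le k<2^\ell$, let $\varphi_\lambda$
be the periodization of the hat function $(1-|2^\ell x-k|)_+$. We use the
classical multilevel norm equivalence \cite{Oswald}
\begin{equation}\label{eq:bpx}
\|v\|_\T^2\simeq\min\Big\{\sum_\lambda a_\lambda^2:\
v=\sum_\lambda a_\lambda\varphi_\lambda\Big\}.
\end{equation}

\subsection{Integral equations and parametrization}
The energy scalar products are $\ed UV_\WW=\langle\WW U,V\rangle_\Gamma$, with
$\langle U,1\rangle_\Gamma\langle V,1\rangle_\Gamma$ added in the closed case, and
$\ed\Phi\Psi_\VV=\langle\VV\Phi,\Psi\rangle_\Gamma$. For $\VV$, we suppose
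$\operatorname{diam}\Omega<1$. The induced norms $\|\cdot\|_\WW$ and
$\|\cdot\|_\VV$ are equivalent to those of $\widetilde H^{1/2}(\Gamma)$ and
$\widetilde H^{-1/2}(\Gamma)$; see \cite{McLean}. We fix a bi-Lipschitz
parametrization $\gamma:\T\to\Gamma$ in the closed case, and
$\gamma:[0,1/2]\to\Gamma$ in the open case.

\subsection{Admissible knot vectors}
Let $p\ge1$. A knot vector is a nondecreasing sequence $(t_j)_{j\in\Z}$ with
$t_{j+N}=t_j+1$ and $t_{j+p}>t_j$, so that all multiplicities are at most $p$.
Knots are always counted with multiplicity. In the open case, we give $0$ and
$1/2$ multiplicity $p$ and extend the knots from $[0,1/2]$ by reflection at $0$
and by periodicity. The knot vector is \emph{admissible} if, for a fixed
$\kappa\ge1$,
\begin{equation}\label{eq:kappa}
\kappa^{-1}\le\frac{t_{j+p+1}-t_{j+1}}{t_{j+p}-t_j}\le\kappa
\quad\text{for all }j\in\Z .
\end{equation}
If the lengths of neighboring elements differ at most by a factor
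$\widehat\kappa$, then \eqref{eq:kappa} holds with $\kappa=1+\widehat\kappa$.
Indeed, $[t_{j+p},t_{j+p+1}]$ is either a point or a neighbor of an element in
$[t_j,t_{j+p}]$; the other inequality is symmetric. Hence all knot vectors of
\cite{FGPS} are admissible.

\subsection{B-splines}
We refer to \cite{deBoor,CS} for the following facts. Let $\Sp$ be the space of
piecewise polynomials of degree $p$ on $\R$ that are $C^{p-\mu}$ at each knot of
multiplicity $\mu$. The B-spline $B_j\in\Sp$ has the knots $t_j,\dots,t_{j+p+1}$
and the integral $(t_{j+p+1}-t_j)/(p+1)$. The $B_j$ are nonnegative, locally
linearly independent, and sum to one. Put
\[
\xi_j=\frac{t_{j+1}+\dots+t_{j+p}}p,\qquad J_j=[\xi_{j-1},\xi_j],\qquad
\Delta_j=[\xi_{j-1},\xi_{j+1}].
\]
Then $|J_j|=(t_{j+p}-t_j)/p$ and $\sum_j\xi_jB_j(x)=x$. Moreover,
\begin{equation}\label{eq:deriv}
\Big(\sum_jc_jB_j\Big)'=\sum_j\frac{c_j-c_{j-1}}{|J_j|}\,N_j ,
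\end{equation}
where the B-splines $N_j$ of degree $p-1$ sum to one and have integrals $|J_j|$.
A B-spline with $m$ knots $\tau_1,\dots,\tau_m$, normalized to integral one, is a
log-concave probability density with
\begin{equation}\label{eq:moments}
\text{mean }\ \bar\tau=\frac1m\sum_k\tau_k
\quad\text{and variance }\ \frac1{m(m+1)}\sum_k(\tau_k-\bar\tau)^2 .
\end{equation}
If all $\tau_k$ coincide, it is read as a Dirac mass. A log-concave probability
density is bounded by the reciprocal of its standard deviation
\cite[Lemma~5.5]{LV}.

\subsection{Ansatz spaces}
In the closed case, let $\widehat\XX$ consist of the periodic functions in $\Sp$.
Its basis consists of the $N$ periodized B-splines. In the open case, let
$\widehat\XX$ consist of the odd periodic functions in $\Sp$. Its basis consists
of the odd periodic extensions of the B-splines supported in $[0,1/2]$. We number
the basis functions consecutively, starting from zero.

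Fix positive Lipschitz functions $w$ and $\widetilde w$ on the parameter domain.
Typically, $w$ is the NURBS denominator, which is unchanged by knot insertion and
degree elevation. Define
\begin{align*}
\XX&=\iota_\WW\widehat\XX,& \iota_\WW u&=(u/w)\circ\gamma^{-1},\\
\YY&=\iota_\VV\{c+u':c\in\R,\ u\in\widehat\XX\},&
\iota_\VV\phi&=(\phi\,\widetilde w/|\gamma'|)\circ\gamma^{-1}.
\end{align*}
The functions $c+u'$ are exactly the splines of degree $p-1$ on the parameter
domain. For $w=\widetilde w=1$, we have
$\YY=\operatorname{span}\{\iota_\VV1\}+\partial_\Gamma\XX$, which is the kind of
relation used in \cite[Section~5]{FGPS}. If $|\gamma'|$ is Lipschitz, the choice
$\widetilde w=|\gamma'|/w$ gives the rational splines $(\phi/w)\circ\gamma^{-1}$.

Bi-Lipschitz changes of variables and multiplication by positive Lipschitz
functions are isomorphisms of $H^{1/2}$ and $\widetilde H^{1/2}$. Odd extension
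identifies $\widetilde H^{1/2}(0,1/2)$ with the odd functions in $H^{1/2}(\T)$.
Differentiation maps $\widetilde H^{1/2}$, modulo constants in the closed case,
isomorphically onto the elements of $\widetilde H^{-1/2}$ with mean zero. With
duality for $\iota_\VV$, this gives
\begin{equation}\label{eq:norms}
\|\iota_\WW u\|_\WW\simeq\|u\|_\T,\qquad
\|\iota_\VV(c+u')\|_\VV^2\simeq c^2+[u]_\T^2
\qquad\text{for }u\in\widehat\XX,\ c\in\R .
\end{equation}

\section{Auxiliary results}\label{sec:aux}

\subsection{Local resolution and coarse operator}
Let $h$ be the piecewise affine function with the values $h(\xi_j)=|\Delta_j|$,
and define
\[
d_j=\Big(\sum_{k=j}^{j+p+1}(t_k-\xi_j)^2\Big)^{1/2},\qquad
\rho(x)=\min_{j\in\Z}\Big(\frac{d_j}p+|x-\xi_j|\Big).
\]
The function $\rho$ is positive, periodic, and $1$-Lipschitz.

\begin{lemma}\label{lem:rho}
{\rm(i)} If an interval $I$ contains $p+2$ knots, then $\rho\le3|I|$ on $I$.

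{\rm(ii)} The function $h$ is $\kappa$-Lipschitz, and $h\lesssim\rho$.

{\rm(iii)} There holds
$\sum_kB_k(x)\,(|x-\xi_k|+|\Delta_k|)\lesssim\rho(x)$ for all $x\in\R$.
\end{lemma}

\begin{proof}
If $t_j,\dots,t_{j+p+1}\in I$, then $d_j/p\le\sqrt3\,|I|$ and $\xi_j\in I$. This
proves (i). For (ii), note that
$|h(\xi_{j+1})-h(\xi_j)|=\big||J_{j+2}|-|J_j|\big|\le\kappa|J_{j+1}|$ and
$h(\xi_j)\le4d_j/p$.

For (iii), fix $j$ and put $F(x)=\sum_k|\xi_k-\xi_j|B_k(x)$. By \eqref{eq:deriv},
$F'=2\sum_{k>j}N_k-1$. Hence $F''/2$ is the normalized B-spline with the knots
$t_{j+1},\dots,t_{j+p}$. Since $F(x)=|x-\xi_j|$ for large $|x|$, it follows that
$F(x)=\mathbb E|x-Z|$ for a random variable $Z$ with this distribution. By
\eqref{eq:moments}, $F(x)\le|x-\xi_j|+d_j/p$. Therefore
$\sum_kB_k(x)|x-\xi_k|\le2|x-\xi_j|+d_j/p$. Minimize over $j$, and use
$|\Delta_k|\le h(x)+\kappa|x-\xi_k|$.
\end{proof}

For periodic $v$, let $Kv=\sum_jv_jB_j$, where $v_j$ is the mean of $v$ over
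$\Delta_j$.

\begin{lemma}\label{lem:K}
There holds $\|Kv\|_\T+\|\rho^{-1/2}(v-Kv)\|_{L^2(\T)}\lesssim\|v\|_\T$.
\end{lemma}

\begin{proof}
Since $\int B_j\le|\Delta_j|$, Jensen's inequality shows that $K$ is bounded on
$L^2(\T)$. Likewise, \eqref{eq:deriv} and \eqref{eq:kappa} give
\[
\|(Kv)'\|_{L^2(\T)}^2\le\sum_{j=1}^N\frac{|v_j-v_{j-1}|^2}{|J_j|}
\lesssim\|v'\|_{L^2(\T)}^2 .
\]
With the Hardy--Littlewood maximal function, we have
$|v(x)-v(x')|\le2|x-x'|\,Mv'(x)$. Lemma~\ref{lem:rho}(iii) thus yields
$|v-Kv|\lesssim\rho\,Mv'$, and hence
$\|\rho^{-1}(v-Kv)\|_{L^2(\T)}\lesssim\|v'\|_{L^2(\T)}$. Both claims follow by
interpolation.
\end{proof}

\subsection{Cauchy transform}
For compactly supported $g\in H^{1/2}(\R)$ and for functions $F$ on $\C$, define
\[
Rg(z)=(p+1)\int_\R\frac{g(x')}{(z-x')^{p+2}}\,dx',\qquad
\|F\|_*^2=\sqrt p\int_\C|F|^2|y|^{2p}\,dA .
\]
Let $G(a)=a^pe^{-a}/p!$, which is a probability density on $(0,\infty)$. Writing
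$(z-x')^{-p-2}$ as a Laplace integral, we obtain
\begin{equation}\label{eq:fourier}
(\ii y)^pRg(x+\ii y)=-\int_0^\infty s\,\widehat g(s)\,e^{\ii sx}\,G(sy)\,ds
\quad\text{for }y>0 .
\end{equation}
The lower half-plane is covered by $Rg(\bar z)=\overline{R\bar g(z)}$.

\begin{lemma}\label{lem:R}
{\rm(i)} There holds $\|Rg\|_*\simeq[g]$.

{\rm(ii)} There holds $|Rg(z)|\,|y|^{p+1}\lesssim p^{1/4}[g]$ and, for each
$x\in\R$,
\[
\int_\R|Rg(x+\ii y)|^2|y|^{2p+1}dy\le[g]^2,\qquad
\int_\R|Rg(x+\ii y)|^2|y|^{2p+2}dy\lesssim p\,\|g\|_{L^2}^2 .
\]

{\rm(iii)} If $g$ is a continuous piecewise polynomial of degree $p$, then $Rg$ is
rational. For $0\le\mu\le p$, it has a pole of order at most $\mu$ at $t\in\R$ if
and only if $g$ is $C^{p-\mu}$ at $t$.

{\rm(iv)} Let $F$ be meromorphic in $\C$ with finitely many poles, all real and of
order at most $p$. If $\|F\|_*<\infty$, then $F=Rg$ for a complex-valued $g$ as in
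{\rm(iii)}, supported in the convex hull of the poles.
\end{lemma}

\begin{proof}
Plancherel's theorem in \eqref{eq:fourier} gives
$\|Rg\|_*^2=\pi\sqrt p\,\binom{2p}p4^{-p}[g]^2$, which proves (i). The
Cauchy--Schwarz inequality gives
$|Rg|^2y^{2p}\le y^{-1}\int_0^\infty s^2|\widehat g|^2G(sy)\,ds$ for $y>0$. Now
(ii) follows from $aG(a)\lesssim\sqrt p$, $\int G=1$, and $\int aG(a)\,da=p+1$.
Integration by parts shows that $Rg(z)$ is a nonzero multiple of
$\langle g^{(p+1)},(z-\cdot)^{-1}\rangle$. This proves (iii).

In (iv), $\int|F(re^{\ii\vartheta})|^2|\sin\vartheta|^{2p}d\vartheta$ is bounded
along some sequence $r\to\infty$. Since $\log|\sin|$ is integrable, the means of
$\log^+|F|$ over these circles are bounded. Hence $F$ minus its principal parts is
constant. Then $\|F\|_*<\infty$ forces $F=O(|z|^{-p-2})$. Thus $F$ is the Cauchy
transform of a combination of Dirac masses and their derivatives whose moments of
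order $0,\dots,p$ vanish. A multiple of its $(p+1)$-fold primitive is the required
$g$.
\end{proof}

\subsection{Two $\db$-estimates}
For the rest of this section, fix a finite set $\KK$ of at least $p+2$ consecutive
indices. Let $D$ be the length of the convex hull $I_\KK$ of $\{t_k:k\in\KK\}$,
and let $W(z)=\prod_{k\in\KK}(z-t_k)$. We call $V$ a \emph{solution for} $f$ if
$WV\in L^1_{\rm loc}(\C)$ and $\db(WV)=Wf$. Thus, $V$ may have poles at the knots.
Let $g$ be a real-valued continuous piecewise polynomial of degree $p$, supported
in $I_\KK$. Put
\[
E(g)^2=[g]^2+\int_\R\frac{g^2}\rho\,dx,\qquad\text{so that}\qquad
\|g\|_{L^2}^2\le3D\,E(g)^2
\]
by Lemma~\ref{lem:rho}(i).

We use H\"ormander's estimate in the following form \cite{Hoermander,Berndtsson}.
Let $\Psi$ be subharmonic in $\C$, and smooth with $\Delta\Psi>0$ in an open set
$U$. If $f$ vanishes outside $U$, then $\db V=f$ has a solution with
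\[
\int_\C|V|^2e^{-2\Psi}dA\le2\int_U\frac{|f|^2e^{-2\Psi}}{\Delta\Psi}\,dA,
\]
provided that the right-hand side is finite.

\begin{lemma}\label{lem:thick}
Let $\KK_-,\KK_+\subset\KK$ be disjoint sets of $2p$ indices each. Let $U$ be the
set of all $z$ such that $t_k\in[x-|y|,x]$ for $k\in\KK_-$ and
$t_k\in[x,x+|y|]$ for $k\in\KK_+$. For each bounded $f$ with compact support in
$U$, there is a solution $V$ with $\|V\|_*\lesssim p^{-1/2}\|yf\|_*$.
\end{lemma}

\begin{proof}
All sums and products run over $k\in\KK_-\cup\KK_+$. Let $W_0=\prod(z-t_k)$.

\step1 We construct a weight for each interior point $z_0=x_0+\ii y_0$ of $U$ with
$y_0>0$. Choose $\nu_k>0$, constant on $\KK_-$ and constant on $\KK_+$, with
\[
\sum\nu_k\frac{x_0-t_k}{|z_0-t_k|^2}=0,\qquad
\sum\nu_k\frac{y_0^2}{|z_0-t_k|^2}=p .
\]
The first equation fixes the ratio of the two constants, and the second fixes
their size. Since $y_0^2/|z_0-t_k|^2\ge1/2$, we have $\nu_k\le1$ and
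$|\nu|:=\sum\nu_k\le2p$. The two equations say that $z_0$ is a critical point of
\[
F_{z_0}(z)=\sum\nu_k\log|z-t_k|-p\log|y|
=\sum\frac{\nu_k}2\log\frac{|z-t_k|^2}{|y|}
+\Big(p-\frac{|\nu|}2\Big)\log\frac1{|y|} .
\]
In the upper half-plane, this is a nonnegative combination of Busemann functions.
It is therefore convex along hyperbolic geodesics. Hence $z_0$ and $\bar z_0$ are
global minimizers on $\C\setminus\R$. Consequently, the subharmonic function
$\Psi_{z_0}(z)=F_{z_0}(z_0)+\sum(1-\nu_k)\log|z-t_k|$ satisfies
\[
\Psi_{z_0}\le\log|W_0|-p\log|y|\quad\text{on }\C\setminus\R,
\quad\text{with equality at }z_0\text{ and }\bar z_0 .
\]

\step2 Since $F_{z_0}(z_0)\le F_{z_0}(\ii)$, the functions $\Psi_{z_0}$ are
locally uniformly bounded above. The upper semicontinuous regularization $\Psi$ of
their supremum is subharmonic. It is at most $\log|W_0|-p\log|y|$, with equality
in the interior of $U$. There, $\Delta\Psi=p/y^2$. The boundary of $U$ is a null
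set. H\"ormander's estimate for the right-hand side $W_0f$ thus gives $V$ with
$\db(W_0V)=W_0f$ and
\[
\int|V|^2|y|^{2p}dA\le\int|W_0V|^2e^{-2\Psi}dA
\le\frac2p\int|f|^2|y|^{2p+2}dA .\qedhere
\]
\end{proof}

Lemma~\ref{lem:thick} will handle cut-off functions with gradient at most
$\sqrt p/|y|$. The next lemma handles steeper ones. For each $j$, some knot among
$t_j,\dots,t_{j+p+1}$ has distance at least $d_j/\sqrt{3p}$ from $\xi_j$. We can
therefore fix an interval
\begin{equation}\label{eq:column}
I(j)\subset[t_j,t_{j+p+1}]\quad\text{with endpoint }\xi_j
\quad\text{and length}\quad|I(j)|=\frac{d_j}{2\sqrt p}.
\end{equation}

\begin{lemma}\label{lem:thin}
Let $j,\dots,j+p+1\in\KK$ and $I=I(j)$. Let $b$ be measurable with
$|b|\le1/|I|$, and zero outside $\{x\in I,\ |y|\ge d_j\}$. Then there is a
solution $V$ for $f=b\,Rg$ with $\|V\|_*\lesssim\sqrt p\,E(g)$. If $b$ is constant
on $\{x\in I,\ |y|\ge\max(2D,d_j)\}$, then $\|V\|_*\lesssim E(g)$.
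\end{lemma}

\begin{proof}
Abbreviate $\xi=\xi_j$, $d=d_j$, $\delta=d/\sqrt p$, and
$\omega(z)=\prod_{k=j+1}^{j+p}(z-t_k)$. For $l\ge0$, put $\eta_l=2^ld$,
$\varepsilon_l=\eta_l/p$, and $Q_l=\{x\in I,\ \eta_l\le|y|<\eta_{l+1}\}$. Since
$\sum_{k=j+1}^{j+p}(x-t_k)^2\le2d^2$ for $x\in I$, we have $|\omega|\lesssim|y|^p$
on all $Q_l$. Define
\[
a_l^2=\frac1{|I|}\int_{Q_l}|Rg|^2|y|^{2p+1}dA,\qquad
\mu_l=\frac1\pi\int_{Q_l}f\omega\,dA,\qquad T_l=\sum_{k\ge l}\mu_k .
\]
Lemma~\ref{lem:R}(ii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:al}
\sum_la_l^2\le[g]^2,\qquad\sum_l\eta_la_l^2\lesssim pD\,E(g)^2,\qquad
|\mu_l|\le\int_{Q_l}|f\omega|\,dA\lesssim a_l .
\end{equation}

\step1 We first admit auxiliary poles $\tau_l=\xi+8\eta_l$. Define
\[
V_l(z)=\frac{c_l(z)}{\omega(z)(z-\tau_l)},\qquad
c_l(z)=\frac1\pi\int_{Q_l}\frac{f(z')\omega(z')(z'-\tau_l)}{z-z'}\,dA(z').
\]
We show that $\|\sum_lV_l\|_*\lesssim[g]$. Let $A_0=\{|z-\xi|<\eta_0\}$ and
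$A_k=\{\eta_{k-1}\le|z-\xi|<\eta_k\}$ for $k\ge1$. For every $x$, we claim that
\begin{equation}\label{eq:cl}
\int_{\{y:\,x+\ii y\in A_k\}}|c_l|^2dy
\lesssim a_l^2\,\eta_k\min(1,\eta_l/\eta_k)^2 .
\end{equation}
For $k<l$ and for $k>l+2$, the distance between $A_k$ and $Q_l$ is
$\gtrsim\max(\eta_k,\eta_l)$, and \eqref{eq:cl} follows from \eqref{eq:al}. For
the remaining $k$, note that convolution with $y\mapsto(a+\ii y)^{-1}$ has norm at
most $2\pi$ on $L^2(\R)$ for real $a\ne0$. Apply this on each vertical line
through $I$, and use Minkowski's inequality. This bounds the integral of $|c_l|^2$
over any vertical line by a multiple of $\eta_la_l^2$.

Fewer than $p/4$ zeros of $\omega$ have distance larger than $2\delta$ from $\xi$.
Put $p'=\lceil3p/4\rceil$ and $\vartheta(x)=(|x-\xi|-2\delta)_+$. Then at least
$p'$ zeros $t$ satisfy $y^2/|z-t|^2\le y^2/(y^2+\vartheta^2)$, while this quotient
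is at most one for the others. Hence
\[
\frac{|y|^{2p}}{|\omega(z)|^2|z-\tau_l|^2}\lesssim
\frac{(1+\vartheta(x)^2/\eta_k^2)^{1-p'}}{(\eta_k+\eta_l)^2}
\quad\text{on }A_k .
\]
Indeed, if $|z-\tau_l|\ge\eta_l$, then $|z-\tau_l|\gtrsim\eta_k+\eta_l$.
Otherwise, $\vartheta\gtrsim\eta_k+\eta_l$, and we spend one of the $p'$ factors
on $y^2/((y^2+\vartheta^2)|z-\tau_l|^2)\le\vartheta^{-2}$. The numerator on the
right has integral $\lesssim\delta+\eta_k/\sqrt p\lesssim\eta_k/\sqrt p$ over
$|x-\xi|<\eta_k$. With \eqref{eq:cl}, we obtain
$\|1_{A_k}V_l\|_*\lesssim2^{-|k-l|}a_l$. Young's inequality for sequences proves
the claim.

\step2 We move the auxiliary poles to knots. Call $\tau\in\R$ \emph{$l$-adapted}
if
\[
\sum_{k=j+1}^{j+p}(t_k-\xi)^2+(\tau-\xi)^2\simeq\eta_l^2 .
\]
The point $\tau_l$ is $l$-adapted. Of $t_j$ and $t_{j+p+1}$, let $\tau_0^*$ be the
one farther from $\xi$. It is $0$-adapted. Let $l_*$ be the largest $l\ge1$ such
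that some $t_k$ with $k\in\KK$ has distance at least $\eta_l$ from $\xi$, and let
$l_*=0$ if there is none. Then $\eta_{l_*+1}>D/2$.

For $1\le l\le l_*$, there is an $l$-adapted knot $\tau_l^*$ with index in
$\KK\setminus\{j,\dots,j+p+1\}$. To see this, suppose by symmetry that there is a
first index $k+1\in\KK$ with $t_{k+1}-\xi\ge\eta_l$. Then $k\ge j+p+1$, and
\eqref{eq:kappa} gives
$t_{k+1}-t_k\le\kappa(t_k-t_{k-p})\le\kappa(t_k-t_j)\le2\kappa\eta_l$. We take
$\tau_l^*=t_{k+1}$. For $l>l_*$, put $\tau_l^*=\tau_{l_*}^*$.

With $F_\tau(z)=1/(\omega(z)(z-\tau))$, define
\[
V=\sum_lV_l+\sum_l\mu_l(F_{\tau_l}-F_{\tau_l^*})
=\frac1{\pi\omega(z)}\int_\C\frac{f(z')\omega(z')}{z-z'}\,dA(z')
-\sum_l\mu_lF_{\tau_l^*}.
\]
By \eqref{eq:al}, $f\omega$ is integrable and $\mu_l$ decays geometrically. The
second expression shows that $V$ is a solution for $f$. Summation by parts gives
\begin{align*}
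\sum_l\mu_l(F_{\tau_l}-F_{\tau_l^*})
={}&\sum_{l\le l_*}\mu_l(F_{\tau_l}-F_{\tau_l^*})
+T_{l_*+1}(F_{\tau_{l_*+1}}-F_{\tau^*_{l_*}})\\
&+\sum_{l>l_*+1}T_l(F_{\tau_l}-F_{\tau_{l-1}}).
\end{align*}
Each term with index $l$ involves two $l$-adapted points $\tau,\tau'$.

Let $S_\tau$ be the distribution function of the normalized B-spline with the
knots $t_{j+1},\dots,t_{j+p},\tau$. The Peano formula for divided differences
gives $F_\tau-F_{\tau'}=R(S_{\tau'}-S_\tau)$. By \eqref{eq:moments}, both
B-splines have standard deviation $\simeq\varepsilon_l$ and mean
$\xi+O(\varepsilon_l)$. They are log-concave and hence $\lesssim1/\varepsilon_l$.
Thus $Z_l=S_{\tau'}-S_\tau$ satisfies
$\varepsilon_l^{-1}\|Z_l\|_{L^2}^2+\varepsilon_l\|Z_l'\|_{L^2}^2\lesssim1$. Since
$\sum_l(\varepsilon_l^{-1}+\varepsilon_ls^2)^{-1}\lesssim1/|s|$, the
Cauchy--Schwarz inequality on the Fourier side yields
$[\sum_l\beta_lZ_l]^2\lesssim\sum_l|\beta_l|^2$ for all finite sums. With
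Lemma~\ref{lem:R}(i), Fatou's lemma, and Step~1, we conclude that
\begin{equation}\label{eq:tails}
\|V\|_*^2\lesssim[g]^2+\sum_{l>l_*}|T_l|^2 .
\end{equation}

\step3 We have $|T_l|^2\lesssim\sum_{k\ge l}2^{(k-l)/2}a_k^2$. Since
$\eta_{l_*}>D/4$, it follows from \eqref{eq:al} that
\[
\sum_{l>l_*}|T_l|^2\lesssim\sum_k\frac{\eta_k}{\eta_{l_*}}\,a_k^2
\lesssim p\,E(g)^2 .
\]
This proves the first assertion.

\step4 Suppose that $b$ is constant on the stated set. At most two indices
$l>l_*$ satisfy $\eta_l<2D$, and $|T_l-T_{l+1}|\lesssim[g]$. It therefore suffices
to consider $\eta_l\ge2D$. For such $l$,
\[
|T_l|\le\sup_{x\in I}\Big|\int_{|y|\ge\eta_l}(\omega Rg)(x+\ii y)\,dy\Big| .
\]
By Cauchy's theorem, we may replace $x$ by $\xi$. This adds two horizontal
segments of length at most $\delta$. By Lemma~\ref{lem:R}(ii), they contribute
$\lesssim\delta p^{1/4}[g]/\eta_l\le2^{-l}[g]$. Since $\xi$ is the mean of the
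zeros of $\omega$, we have $\omega(\xi+\ii y)=(\ii y)^p(1+O(d^2/y^2))$ for
$|y|\ge d$. Again by Lemma~\ref{lem:R}(ii), the $O$-term contributes
$\lesssim4^{-l}[g]$. With $Q(a)=\int_a^\infty G$, identity \eqref{eq:fourier} now
gives
\[
|T_l|\lesssim2^{-l}[g]
+\Big|\int_\R\widehat g(s)e^{\ii s\xi}\,Q(|s|\eta_l)\,ds\Big| .
\]
Markov's inequality shows $Q(a)\le(p+1)/a$ and $1-Q(a)\le a/p$. Hence
\[
\big|Q(|s|\eta_l)-e^{-|s|\varepsilon_l}\big|\lesssim
m_l(s):=\min\big(|s|\varepsilon_l,\ 1/(|s|\varepsilon_l)\big).
\]
Note that $\int m_l(s)\,ds/|s|\lesssim1$, and that $e^{-|s|\varepsilon_l}$ is the
Fourier transform of a Poisson kernel. The Cauchy--Schwarz inequality yields
\[
|T_l|^2\lesssim4^{-l}[g]^2+\int_\R|s||\widehat g|^2m_l\,ds
+\int_\R\frac{\varepsilon_l\,g(x)^2}{\varepsilon_l^2+(x-\xi)^2}\,dx .
\]
Finally, $\sum_lm_l\lesssim1$ and
$\sum_l\varepsilon_l/(\varepsilon_l^2+(x-\xi)^2)
\lesssim(d/p+|x-\xi|)^{-1}\le1/\rho(x)$.
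Thus \eqref{eq:tails} gives the second assertion.
\end{proof}

\subsection{Cutting a spline}
We call a point \emph{exceptional} for a piecewise polynomial if the function is
less smooth there than is required in $\Sp$.

\begin{proposition}\label{prop:cut}
There is an absolute constant $C_0$ with the following property. Suppose that $g$
has no exceptional points other than $\alpha_1<\alpha_2<\alpha_3<\alpha_4$, which
lie in $I_\KK$ and are not knots. Suppose that at least $C_0\,p\log(p+1)$ knots
lie between $\alpha_2$ and $\alpha_3$. Then $g=g^-+g^+$ with real continuous
piecewise polynomials $g^\pm$ of degree $p$, supported in $I_\KK$, such that
\[
[g^-]+[g^+]\lesssim E(g),
\]
$g^-$ has no exceptional points other than $\alpha_1,\alpha_2$, and $g^+$ has none
other than $\alpha_3,\alpha_4$.
\end{proposition}

\begin{proof}
Let $L=\lceil C_1\log(p+1)\rceil\ge2$ with a large absolute constant $C_1$, fixed
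in Steps~3 and~4. For large $C_0$, we can choose indices $j_k=j_0+4pk$,
$-L\le k\le L+1$, whose knots lie between $\alpha_2$ and $\alpha_3$.

\step1 We define a neighborhood of the real axis. For $|k|\le L$, pick
$x_k\in(t_{j_k+p+1},t_{j_{k+1}})$, and put $x_{\pm(L+1)}=\pm\infty$. Let
$H_k=t_{j_{k+2}}-t_{j_{k-1}}$ for $|k|<L$, and $H_{\pm L}=\infty$. The domain
\[
\GG=\bigcup_{|k|\le L}\{z:\ x_{k-1}<x<x_{k+1},\ |y|<3H_k\}
\]
is simply connected and symmetric with respect to $\R$.

For $-L<k\le L$, let $I_k=I(j_k)$ be the interval from \eqref{eq:column}. Let
$\theta_{-L},\dots,\theta_L$ be the continuous partition of unity on $\R$ in which
$\theta_k$ rises linearly from $0$ to $1$ on $I_k$, falls linearly to $0$ on
$I_{k+1}$, and is locally constant elsewhere. (The function $\theta_{-L}$ only
falls, and $\theta_L$ only rises.) Let $\beta$ be $1$ on $[0,1]$, affine on
$[1,2]$, and $0$ on $[2,\infty)$. Put
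\[
\beta_k(y)=\beta(|y|/H_k),\qquad\sigma(z)=\sum_k\theta_k(x)\beta_k(y),\qquad
\chi_\infty(x)=\sum_{k<0}\theta_k(x).
\]
Then $\supp\sigma\subset\GG$, and $\sigma=1$ near $\R$.

\step2 Let $\zeta$ map $\GG$ conformally onto the strip $S=\{|\Im\zeta|<\pi/2\}$,
such that $\R$ is mapped increasingly onto $\R$ and $\zeta(x_0)=0$. We show that,
with absolute constants $c,C>0$,
\begin{equation}\label{eq:distortion}
\pm\Re\zeta(z)\ge ck-C\quad\text{if }z\in\GG,\ \pm(x-x_{\pm k})\ge0,\ C\le k<L .
\end{equation}
For $|k|<L$, let $\Sigma_k$ be the cross-cut $\{x=x_k,\ |y|<3H_k\}$ of $\GG$.
Every curve in $\GG$ from $\Sigma_{k-2}$ to $\Sigma_{k+2}$ meets $\Sigma_k$ and
has diameter at least $H_k$. Its length inside the disk $|z-x_k|<4H_k$ is
therefore at least $H_k/2$. Hence the extremal distance between $\Sigma_{k-2}$ and
$\Sigma_{k+2}$ is at least $1/(64\pi)$. By the serial rule, the extremal distance
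$\lambda_k$ between $\Sigma_0$ and $\Sigma_k$ is at least
$\lfloor k/4\rfloor/(64\pi)$ for $k>0$.

The images of these cross-cuts are symmetric and have distinct endpoints, so they
join the two sides of $S$. Let $a$ be the infimum of $\Re\zeta$ on $\Sigma_k$.
Apply the exponential map to the region between the two images and reflect in the
imaginary axis. This gives a ring domain which is conformally equivalent to an
annulus with radius ratio $e^{\pi\lambda_k}$. It separates $0$ and $1$ from
$\infty$ and a point of modulus $e^a$. By Teichm\"uller's theorem
\cite[Chapter~4]{Ahlfors}, the ratio of such a ring is at most $16(1+e^a)$. Hence
$a\ge\pi\lambda_k-\log32$ as soon as the right-hand side is positive. To the right
of $\Sigma_k$, we have $\Re\zeta\ge a$. This proves \eqref{eq:distortion} for the
upper sign. The lower sign is symmetric.

\step3 We construct a holomorphic cut-off function on $\GG$. Put
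\[
\Pi(\zeta)=\prod_{i=1}^4\tanh^p\frac{\zeta-\zeta(\alpha_i)}2 .
\]
Then $|\Pi|\le1$ on $S$. For large $C_1$, \eqref{eq:distortion} shows that
$\zeta(\alpha_3)$ and $-\zeta(\alpha_2)$ exceed $1+\log(16p)$. Since
$|\tanh a|\ge\tanh|\Re a|\ge1-2e^{-2|\Re a|}$ for $a\in\C$, it follows that
$|\Pi|\ge1/2$ for $|\Re\zeta|\le1$. Let $\chi_0(\zeta)$ be $1$ for
$\Re\zeta\le-1$, $0$ for $\Re\zeta\ge1$, and affine in between. Then
\[
m_0(\zeta)=\chi_0(\zeta)-\frac{\Pi(\zeta)}\pi\int_S
\frac{\db\chi_0(\zeta')}{\Pi(\zeta')}\,
\frac{e^{-(\zeta-\zeta')^2}}{\zeta-\zeta'}\,dA(\zeta')
\]
is holomorphic in $S$, and $|m_0-1_{\{\Re\zeta<0\}}|\lesssim e^{-|\Re\zeta|}$. Put
$m=m_0\circ\zeta$. Then $m$ vanishes to order $p$ at $\alpha_3,\alpha_4$, and
$1-m$ vanishes to order $p$ at $\alpha_1,\alpha_2$. By \eqref{eq:distortion},
\begin{equation}\label{eq:m}
|m(z)-\chi_\infty(x)|\lesssim e^{-c|k|}
\quad\text{for }z\in\GG\text{ with }x\in\supp\theta_k .
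\end{equation}

\step4 The function $\chi=\sigma m+(1-\sigma)\chi_\infty$ is bounded and locally
Lipschitz on $\C$, and it equals $m$ near $\R$. We find a solution $V$ for
$Rg\,\db\chi$ with $\|V\|_*\lesssim E(g)$. To this end, write
\begin{gather*}
\db\chi=(m-\chi_\infty)\,\db\sigma+(1-\sigma)\,\db\chi_\infty
=\sum_{|k|<L}b_k^{(1)}+\sum_{-L<k\le L}b_k^{(2)},\\
b_k^{(1)}=\frac\ii2(m-\chi_\infty)\,\theta_k\beta_k',\qquad
b_k^{(2)}=\frac{1_{I_k}(x)}2\Big((m-\chi_\infty)\,\theta_k'\,(\beta_k-\beta_{k-1})
+(1-\sigma)\chi_\infty'\Big).
\end{gather*}
Here, $\chi_\infty'$ vanishes outside $I_0$.

On the support of $b_k^{(1)}$, we have $t_{j_k}\le x\le t_{j_{k+1}+p+1}$ and
$H_k\le|y|\le2H_k$. By \eqref{eq:m}, $|b_k^{(1)}|\lesssim e^{-c|k|}/|y|$. We apply
Lemma~\ref{lem:thick} with the $2p$ indices ending at $j_k$ and the $2p$ indices
starting at $j_{k+1}+p+1$. It gives a solution for $b_k^{(1)}Rg$ of norm
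$\lesssim e^{-c|k|}[g]$.

On the support of $b_k^{(2)}$, we have $x\in I_k$ and
$|y|\ge\min(H_{k-1},H_k)\ge t_{j_{k+1}}-t_{j_{k-1}}$. Moreover,
$|b_k^{(2)}|\lesssim e^{-c|k|}/|I_k|$. We split $b_k^{(2)}$ at $|y|=d_{j_k}$. On
the lower part, $1/|I_k|\le2\sqrt p/|y|$. Lemma~\ref{lem:thick}, with the $2p$
indices ending at $j_k$ and the $2p$ indices starting at $j_k+p+1$, gives a
solution of norm $\lesssim e^{-c|k|}[g]$. To the upper part, we apply
Lemma~\ref{lem:thin}. If $-L+1<k<L$, then $H_{k-1},H_k\le D$, so that $b_k^{(2)}$
is constant for $x\in I_k$ and $|y|\ge2D$. The solution then has norm
$\lesssim e^{-c|k|}E(g)$. For $k=-L+1$ and $k=L$, it has norm
$\lesssim e^{-cL}\sqrt p\,E(g)$. This is $\lesssim E(g)$ for large $C_1$. We let
$V$ be the sum of all these solutions.

\step5 The function $F=\chi Rg-V$ is meromorphic in $\C$ with
$\|F\|_*\lesssim E(g)$. At each knot, the order of its pole is at most the
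multiplicity. By Step~3, $F$ is holomorphic at $\alpha_3,\alpha_4$, and $Rg-F$ is
holomorphic at $\alpha_1,\alpha_2$. All poles of $F$ lie in $I_\KK$, and none lies
outside the knots and the $\alpha_i$. By Lemma~\ref{lem:R}, $F=R\widetilde g$,
where $\widetilde g$ is supported in $I_\KK$ and $[\widetilde g]\lesssim E(g)$. The
functions $g^-=\Re\widetilde g$ and $g^+=g-g^-$ have the stated properties.
\end{proof}

\section{Preconditioner for the hypersingular case}\label{sec:W}

Let $\Lambda$ be the finite set of all $\lambda=(\ell,k)$ for which the interval
$[(k-1)2^{-\ell},(k+1)2^{-\ell}]$ contains at least two of the points $\xi_j$. In
the closed case, put $\Lambda_\Gamma=\Lambda$ and $u_\lambda=K\varphi_\lambda$. In
the open case, let $\Lambda_\Gamma$ consist of the $\lambda\in\Lambda$ with
$0<k2^{-\ell}<1/2$, and put
$u_\lambda=K(\varphi_\lambda-\varphi_\lambda(-\,\cdot))$. Since $K$ then commutes
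with reflection, we have $u_\lambda\in\widehat\XX$ in both cases. Put
$U_\lambda=\iota_\WW u_\lambda$.

Fix an integer $n\ge1$. For $0\le k<\dim(\widehat\XX)/n$, let $\widehat\XX_k$ be
spanned by the basis functions with the numbers $kn,\dots,kn+2n-1$. These numbers
are read modulo $N$ in the closed case, and the list is truncated in the open
case. Any $n$ consecutive basis functions lie in one of these blocks. Let
$\PP_k^\WW$ be the $\ed\cdot\cdot_\WW$-orthogonal projection onto
$\iota_\WW\widehat\XX_k$. We define the additive Schwarz operator
\begin{equation}\label{eq:PW}
\PP^\WW U=\sum_{\lambda\in\Lambda_\Gamma}\ed U{U_\lambda}_\WW\,U_\lambda
+\sum_k\PP_k^\WW U .
\end{equation}

\begin{theorem}\label{thm:W}
There is an absolute constant $C_*$ such that, for every $p\ge1$, every admissible
knot vector, and every $n\ge C_*\,p\log(p+1)$,
\begin{equation}\label{eq:thmW}
\lambda_{\min}^\WW\|U\|_\WW^2\le\ed{\PP^\WW U}U_\WW\le\lambda_{\max}^\WW\|U\|_\WW^2
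\quad\text{for all }U\in\XX .
\end{equation}
The constants $\lambda_{\min}^\WW,\lambda_{\max}^\WW>0$ depend only on $\kappa$,
$\gamma$, and $w$.
\end{theorem}

By the standard identity of additive Schwarz theory \cite{TW,Xu},
\begin{equation}\label{eq:schwarz}
\ed{(\PP^\WW)^{-1}U}U_\WW=\min\Big\{\sum_\lambda a_\lambda^2+\sum_k\|U_k\|_\WW^2:\
U=\sum_{\lambda\in\Lambda_\Gamma}a_\lambda U_\lambda+\sum_kU_k,\
U_k\in\iota_\WW\widehat\XX_k\Big\}.
\end{equation}
In view of \eqref{eq:norms}, the lower bound in \eqref{eq:thmW} follows if every
$u\in\widehat\XX$ has a decomposition
\begin{equation}\label{eq:stable}
u=\sum_{\lambda\in\Lambda_\Gamma}a_\lambda u_\lambda+\sum_ku_k,\quad
u_k\in\widehat\XX_k,\qquad\text{with}\qquad
\sum_\lambda a_\lambda^2+\sum_k\|u_k\|_\T^2\lesssim\|u\|_\T^2 .
\end{equation}
The upper bound follows if the converse inequality holds for all decompositions.

\subsection{Proof of Theorem~\ref{thm:W} (lower bound)}
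Put $n_1=\lceil C_0\,p\log(p+1)\rceil+2p+2$, and choose $C_*$ such that
$n\ge6n_1$. We first state a localization lemma, whose proof is given at the end
of this subsection.

\begin{lemma}\label{lem:loc}
Let $N\ge12n_1$, and let $e\in\Sp$ be real-valued and periodic. Then
$e=\sum_me_m$, where each $e_m$ is a combination of at most $6n_1$ consecutive
periodized B-splines. Only a bounded number of the $e_m$ are nonzero at any point,
and
\[
\sum_m\|e_m\|_\T^2\lesssim[e]_\T^2+\int_0^1\frac{e^2}\rho\,dx .
\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:stable}]
If $N\le2n$, then $\widehat\XX_0=\widehat\XX$ and there is nothing to prove. Let
$N>2n$.

\step1 We split off the coarse part. By \eqref{eq:bpx}, we can write
$u=\sum_\lambda a_\lambda\varphi_\lambda$ with
$\sum_\lambda a_\lambda^2\lesssim\|u\|_\T^2$. Put
$v=\sum_{\lambda\in\Lambda}a_\lambda\varphi_\lambda$, so that
$\|v\|_\T\lesssim\|u\|_\T$. Write $u-v=\sum_\ell r_\ell$, where $r_\ell$ collects
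the remaining terms of level $\ell$.

The support of a hat function with $\lambda=(\ell,k)\notin\Lambda$ lies in some
$\Delta_j$. On it, we thus have $2^{-\ell}\lesssim h\lesssim\rho$ by
\eqref{eq:kappa} and Lemma~\ref{lem:rho}. The Cauchy--Schwarz inequality gives
$|u-v|^2\lesssim\rho\sum_\ell2^\ell r_\ell^2$, and hence
$\int_0^1|u-v|^2/\rho\lesssim\sum_\lambda a_\lambda^2$. By Lemma~\ref{lem:K}, the
spline $e=u-Kv=(u-v)+(v-Kv)$ satisfies
\[
[e]_\T^2+\int_0^1\frac{e^2}\rho\,dx\lesssim\|u\|_\T^2 .
\]

\step2 Apply Lemma~\ref{lem:loc} to $e$. In the closed case, assign each $e_m$ to
one block that contains it, and let $u_k$ be the sum of the functions assigned to
$\widehat\XX_k$. By \eqref{eq:overlap}, this proves \eqref{eq:stable}.

In the open case, first take odd parts in
$u=\sum_{\lambda\in\Lambda}a_\lambda K\varphi_\lambda+\sum_me_m$. The set $\Lambda$
is symmetric, and the hat functions centered at $0$ and $1/2$ drop out. The odd
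part of $e_m$ is a combination of at most $6n_1$ consecutive basis functions of
$\widehat\XX$. Its norm is at most $\|e_m\|_\T$, and the overlap at most doubles.
We conclude as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Abbreviate $E^2=[e]_\T^2+\int_0^1e^2/\rho$. All choices below are made periodically
in $m$, and sums of norms run over one period.

\step1 We choose break points. Take indices $k_m$ with
$n_1\le k_{m+1}-k_m\le2n_1$, and put $c_m=t_{k_m}$ and $r_m=\rho(c_m)/16$. By
Lemma~\ref{lem:rho}(i), the interval $[c_m-2r_m,c_m+2r_m]$ lies in
$(t_{k_m-p-1},t_{k_m+p+1})$. These intervals are therefore disjoint, and
$\rho\simeq r_m$ on each of them. By averaging over $(c_m-r_m,c_m+r_m)$, we find
points $a_m$ in these ranges such that none of $a_m$ and $a_m\pm r_m$ is a knot,
and
\begin{equation}\label{eq:good}
\sum_m\Big(e(a_m)^2+\int_{|x-a_m|<r_m}\frac{|e(x)-e(a_m)|^2}{|x-a_m|}\,dx\Big)
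\lesssim E^2 .
\end{equation}
Here we used that $(r_m|x-a|)^{-1}\le|x-a|^{-2}$ for $|x-a|<r_m$.

\step2 Let $\psi_m(x)=e(a_m)(1-|x-a_m|/r_m)_+$, and put
\[
f=e-\sum_{m\in\Z}\psi_m,\qquad g_m=1_{[a_m,a_{m+1}]}f+\psi_m+\psi_{m+1}.
\]
We show that $\sum_mE(g_m)^2\lesssim E^2$. Scaling gives
$E(\psi_m)\lesssim|e(a_m)|$. With \eqref{eq:overlap} and \eqref{eq:good}, this
yields $[f]_\T^2+\int_0^1f^2/\rho\lesssim E^2$. Next,
\[
\sum_m\big[1_{[a_m,a_{m+1}]}f\big]^2\le[f]_\T^2
+2\sum_m\int_{a_m}^{a_{m+1}}f^2\Big(\frac1{x-a_m}+\frac1{a_{m+1}-x}\Big)dx .
\]
If $|x-a_m|\ge r_m$, then $\rho(x)\le18|x-a_m|$. If $|x-a_m|<r_m$, then
$|f(x)|\le|e(x)-e(a_m)|+|e(a_m)|\,|x-a_m|/r_m$. By \eqref{eq:good}, the last sum is
therefore $\lesssim E^2$, which proves the claim.

\step3 The function $g_m$ equals $e$ on $[a_m,a_{m+1}]$. It has no exceptional
points other than $a_m-r_m$, $a_m$, $a_{m+1}$, and $a_{m+1}+r_{m+1}$.
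Proposition~\ref{prop:cut} applies with $\KK=\{k_m-p-1,\dots,k_{m+1}+p+1\}$ and
gives $g_m=g_m^-+g_m^+$. Define
\[
\widetilde e_m=g_{m-1}^++g_m^--\psi_m
=(g_{m-1}+g_m-\psi_m)-g_{m-1}^--g_m^+ .
\]
By the first expression, only $a_m$ and $a_m\pm r_m$ can be exceptional. Near
these points, the bracket in the second expression equals $e$, and the other two
terms have no exceptional point. Hence $\widetilde e_m\in\Sp$. Moreover,
\[
\sum_{m\in\Z}\widetilde e_m=\sum_{m\in\Z}(g_m-\psi_m)=e,\qquad
\sum_m[\widetilde e_m]^2\lesssim E^2 .
\]
The function $\widetilde e_m$ is supported in
$[t_{k_{m-1}-p-1},t_{k_{m+1}+p+1}]$. These intervals have length at most one and
bounded overlap. By local linear independence, $\widetilde e_m$ involves at most
$4n_1+3p\le6n_1$ consecutive B-splines. Let $e_m$ be its periodization, where $m$
runs over one period.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W} (upper bound)}
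Consider any decomposition $u=\sum_\lambda a_\lambda u_\lambda+\sum_ku_k$ with
$u_k\in\widehat\XX_k$. Lemma~\ref{lem:K} and \eqref{eq:bpx} give
\begin{equation}\label{eq:coarse}
\Big\|\sum_\lambda a_\lambda u_\lambda\Big\|_\T^2\lesssim\sum_\lambda a_\lambda^2 .
\end{equation}
At each point, at most $p+1\le n$ consecutive basis functions are nonzero. Hence
only a bounded number of the $u_k$ are nonzero there. By \eqref{eq:overlap}, we
obtain $\|u\|_\T^2\lesssim\sum_\lambda a_\lambda^2+\sum_k\|u_k\|_\T^2$. \qed

\section{Preconditioner for the weakly-singular case}\label{sec:V}

Put $\Phi_0=\iota_\VV1$ and $\Phi_\lambda=\iota_\VV u_\lambda'$. Let $\PP_k^\VV$ be
the $\ed\cdot\cdot_\VV$-orthogonal projection onto
$\iota_\VV\{u':u\in\widehat\XX_k\}$. Define
\[
\PP^\VV\Phi=\ed\Phi{\Phi_0}_\VV\,\Phi_0
+\sum_{\lambda\in\Lambda_\Gamma}\ed\Phi{\Phi_\lambda}_\VV\,\Phi_\lambda
+\sum_k\PP_k^\VV\Phi .
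\]

\begin{theorem}\label{thm:V}
For every $p\ge1$, every admissible knot vector, and every
$n\ge C_*\,p\log(p+1)$,
\[
\lambda_{\min}^\VV\|\Phi\|_\VV^2\le\ed{\PP^\VV\Phi}\Phi_\VV
\le\lambda_{\max}^\VV\|\Phi\|_\VV^2\quad\text{for all }\Phi\in\YY .
\]
The constants $\lambda_{\min}^\VV,\lambda_{\max}^\VV>0$ depend only on $\kappa$,
$\gamma$, and $\widetilde w$.
\end{theorem}

\begin{proof}
We use the analogue of \eqref{eq:schwarz} together with \eqref{eq:norms}.

\step1 Write $\Phi=\iota_\VV(c+u')$, where $u\in\widehat\XX$ has mean zero on $\T$.
Then $\|u\|_\T\simeq[u]_\T$. Differentiating \eqref{eq:stable} gives
$\Phi=c\,\Phi_0+\sum_\lambda a_\lambda\Phi_\lambda+\sum_k\iota_\VV u_k'$ with
\[
c^2+\sum_\lambda a_\lambda^2+\sum_k\|\iota_\VV u_k'\|_\VV^2
\lesssim c^2+[u]_\T^2\simeq\|\Phi\|_\VV^2 .
\]
This proves the lower bound.

\step2 For any decomposition of this form, \eqref{eq:coarse} and the first
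estimate in \eqref{eq:overlap} give
\[
\|\Phi\|_\VV^2\simeq c^2+\Big[\sum_\lambda a_\lambda u_\lambda+\sum_ku_k\Big]_\T^2
\lesssim c^2+\sum_\lambda a_\lambda^2+\sum_k\|\iota_\VV u_k'\|_\VV^2 .
\]
This proves the upper bound.
\end{proof}

\section{Matrix formulation and sharpness of the block size}\label{sec:cost}

\subsection{Matrix formulation and cost}
Let $\mathbf W$ and $\mathbf V$ be the Galerkin matrices in the transformed
B-spline bases. Let $\mathbf c_\lambda$ be the coefficient vector of $u_\lambda$,
whose entries are the means of $\varphi_\lambda$ over the intervals $\Delta_j$.
Let $\mathbf E_k$ represent the embedding $\widehat\XX_k\to\widehat\XX$. Let
$\mathbf D$ be the differentiation matrix from \eqref{eq:deriv}, and let
$\mathbf 1$ be the vector of ones. With $\mathbf D_k=\mathbf D\mathbf E_k$ and
$\mathbf C=\sum_\lambda\mathbf c_\lambda\mathbf c_\lambda^T$, put
\begin{align*}
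\mathbf B^\WW&=\mathbf C
+\sum_k\mathbf E_k(\mathbf E_k^T\mathbf W\mathbf E_k)^{-1}\mathbf E_k^T,\\
\mathbf B^\VV&=\mathbf 1\mathbf 1^T+\mathbf D\mathbf C\mathbf D^T
+\sum_k\mathbf D_k(\mathbf D_k^T\mathbf V\mathbf D_k)^{+}\mathbf D_k^T .
\end{align*}
The pseudo-inverse is needed only if a block contains the constants.

\begin{corollary}\label{cor:matrix}
Let $n=\lceil C_*\,p\log(p+1)\rceil$. The matrices $\mathbf B^\WW$ and
$\mathbf B^\VV$ are symmetric and positive definite. The spectral condition numbers
of $\mathbf B^\WW\mathbf W$ and $\mathbf B^\VV\mathbf V$ are bounded in terms of
$\kappa$, $\gamma$, $w$, and $\widetilde w$. Given the block matrices, their
factorization costs $O(Nn^2)$ operations. Afterwards, each application of a
preconditioner costs $O(Nn)=O(Np\log(p+1))$ operations.
\end{corollary}

\begin{proof}
The matrices $\mathbf B^\WW\mathbf W$ and $\mathbf B^\VV\mathbf V$ represent
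$\PP^\WW$ and $\PP^\VV$, so Theorems~\ref{thm:W} and~\ref{thm:V} give the spectral
bounds. There are $\lceil\dim(\widehat\XX)/n\rceil$ blocks of size at most
$\min(2n,N)$. It remains to apply $\mathbf C$ in $O(N)$ operations.

If $\lambda=(\ell,k)\in\Lambda$, the support of $\varphi_\lambda$ contains some
$J_j$. By \eqref{eq:kappa} and Lemma~\ref{lem:rho}(ii), $h\lesssim2^{-\ell}$ on
this support. Since $h\ge|J_j|$ on each $J_j$, it follows that
\[
\#\Lambda\lesssim\sum_\ell2^\ell\,\big|\{x\in\T:h(x)\lesssim2^{-\ell}\}\big|
\lesssim\int_0^1\frac{dx}h\le N .
\]
The support of each hat function of level $\ell\ge1$ lies in the support of one of
level $\ell-1$. Hence the dyadic intervals which are halves of supports for
$\lambda\in\Lambda$ form a tree with $O(N)$ vertices. One pass from its root to its
leaves computes the piecewise affine function $\sum_\lambda a_\lambda\varphi_\lambda$.
One sweep through its break points and the $\xi_j$ computes its means over all
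$\Delta_j$. Thus $(a_\lambda)\mapsto\sum_\lambda a_\lambda\mathbf c_\lambda$ costs
$O(N)$ operations, and so does the transposed map.
\end{proof}

\subsection{Sharpness of the block size}
Let $\Gamma$ be closed, and let $t_j=j/N$ with even $N$. For
$v=\sum_{j=0}^{N-1}c_jB_j$, with periodized B-splines, put
$\mathcal L(v)=\sum_j(-1)^jc_j$. The hyperplane $\ker\mathcal L$ contains the range
of $K$, because every $J_j$ lies in exactly two consecutive intervals $\Delta_j$.
It also contains all splines of degree $p$ on the mesh with twice the mesh-size,
because the refinement mask $2^{-p}(1+z)^{p+1}$ vanishes at $z=-1$. The following
theorem therefore applies to \eqref{eq:PW}. With $n=1$, it also applies to the
multilevel diagonal preconditioner of \cite{FGPS}, formed on uniformly refined
periodic knot vectors.

\begin{theorem}\label{thm:sharp}
Let $N\ge4(n+p)$. Suppose that $\PP=\PP_{\rm c}+\sum_k\PP_k$ is positive definite on
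$\XX$. Here, $\PP_{\rm c}$ is any self-adjoint positive semi-definite operator with
range in $\iota_\WW\ker\mathcal L$. The sum consists of at most $N$ orthogonal
projections, each onto the span of at most $2n$ consecutive basis functions. Then,
with absolute constants $c,C>0$,
\[
\frac{\lambda_{\max}(\PP)}{\lambda_{\min}(\PP)}\gtrsim\frac s{n+p}\,e^{cps},
\qquad\text{where }s=e^{-1-Cn/p}.
\]
In particular, the condition number grows exponentially in $p$ if $n=O(p)$, and at
least like $e^{c'\sqrt p}$ with some $c'>0$ if $n\le p\log(p)/(2C)$.
\end{theorem}

\begin{proof}
\step1 Let $P$ be a polynomial of degree less than $2n$, and put
\[
A=\frac1{2\pi}\int_{-\pi}^\pi|P(e^{\ii\vartheta})|^2e^{2p|\vartheta|/7}d\vartheta .
\]
We show that $A\gtrsim se^{cps}|P(1)|^2$. Let $O$ be the outer function on the unit
disk with boundary modulus $e^{p|\vartheta|/7}$. Then
$|P(z)O(z)|^2\le A/(1-|z|^2)$. Let $z=e^{\ii\zeta}$, where $\zeta=x+\ii y$ with
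$|\zeta|=s\le1/e$ and $y>0$. For $s\le|\vartheta|\le\pi$, we have
$|e^{\ii\vartheta}-z|\le2|\vartheta|$. The Poisson formula thus gives
$\log|O(z)|\ge c_1py\log(1/s)$ with an absolute constant $c_1>0$. For $y<0$, we
apply the same bound to the reflected polynomial
$z^{2n}\overline{P(1/\bar z)}$. Altogether,
\[
|P(e^{\ii\zeta})|\lesssim(A/|y|)^{1/2}\exp\big(|y|\,(2n-c_1p\log(1/s))\big)
\quad\text{for }|\zeta|=s .
\]
With $C=2/c_1$ and $s$ as in the statement, the exponent equals $-c_1p|y|$. The
claim follows by averaging the subharmonic function $\log|P(e^{\ii\zeta})|$ over
the circle $|\zeta|=s$.

\step2 The cardinal B-spline $B$ of degree $p$ satisfies
$|\widehat B(\theta)|=|2\sin(\theta/2)/\theta|^{p+1}$. Put
$b=|\widehat B(\pi)|=(2/\pi)^{p+1}$. The function $\log|\widehat B|$ is concave on
$[0,\pi]$, and $\log(\pi/2)/\pi>1/7$. Hence
$|\widehat B(\theta)|\ge b\,e^{p(\pi-|\theta|)/7}$ for $|\theta|\le\pi$.

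Let $v=\sum_jc_jB_j$ involve at most $2n$ consecutive B-splines, starting at $j_0$.
Put $P(z)=\sum_j(-1)^jc_jz^{j-j_0}$, so that $P(1)=\mathcal L(v)$. Plancherel's
theorem gives $\|v\|_{L^2(\T)}^2\ge b^2A/N$. The support of $v$ lies in an interval
of length $(2n+p)/N\le1/2$, and $v$ vanishes on an adjacent interval of the same
length. Hence $[v]_\T^2\gtrsim N(n+p)^{-1}\|v\|_{L^2(\T)}^2$. With Step~1, we obtain
\begin{equation}\label{eq:block}
\|v\|_\T^2\gtrsim\frac{se^{cps}}{n+p}\,b^2\,|\mathcal L(v)|^2 .
\end{equation}

\step3 Let $u=\sum_j(-1)^jB_j$. Its nonzero Fourier coefficients belong to the
frequencies $\nu N/2$ with odd $\nu$, and they have modulus $b|\nu|^{-p-1}$. Hence
$\|u\|_\T^2\lesssim Nb^2$. Consider any decomposition $u=v_{\rm c}+\sum_kv_k$ with
$v_{\rm c}\in\ker\mathcal L$ and with $v_k$ in the $k$-th block. Then
$\sum_k\mathcal L(v_k)=\mathcal L(u)=N$. As there are at most $N$ blocks, this
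implies $\sum_k|\mathcal L(v_k)|^2\ge N$. By \eqref{eq:block},
\[
\sum_k\|v_k\|_\T^2\gtrsim\frac{se^{cps}}{n+p}\,\|u\|_\T^2 .
\]
In the analogue of \eqref{eq:schwarz}, the term belonging to $\PP_{\rm c}$ is
nonnegative. With \eqref{eq:norms}, we infer
$1/\lambda_{\min}(\PP)\gtrsim se^{cps}/(n+p)$. Since $\PP$ dominates a nonzero
orthogonal projection, $\lambda_{\max}(\PP)\ge1$. This completes the proof.
\end{proof}

\end{document}
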